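\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{abstract}
We prove that a six-dimensional nilmanifold with an invariant complex structure carries a supersymmetric solution of the heterotic equations of motion if and only if it admits a balanced metric. Apart from the torus, every balanced class contains a solution with non-zero flux, non-flat instanton and $\alpha'>0$. On the 2-step nilmanifolds we also give explicit solutions with constant dilaton. The 3-step nilmanifold $M_{19}$ has no homogeneous solution. There we solve the equations by gluing, starting from a curve of genus two, and the dilaton can be made arbitrarily close to a constant.
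\end{abstract}

\title[Heterotic equations of motion on balanced nilmanifolds]{Solutions of the heterotic equations of motion\\ on all balanced six-dimensional nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction. The heterotic equations on nilmanifolds}

A compactification of heterotic supergravity on a six-manifold $M$ is given by a metric $g$, a three-form flux $H$, a dilaton $\phi$ and a gauge connection $A$ with curvature $F^A$. One also chooses a metric connection $\nabla$ on $TM$. Its curvature $R$ enters the anomaly cancellation condition
\begin{equation}\label{ac}
dH=\frac{\alpha'}4\big(Tr(R\wedge R)-Tr(F^A\wedge F^A)\big),\qquad\alpha'>0 .
\end{equation}
With $\nabla^+=\nabla^g+\frac12H$, supersymmetry asks for a non-zero spinor $\epsilon$ such that
\begin{equation}\label{sup}
\nabla^+\epsilon=0,\qquad (d\phi-\tfrac12H)\cdot\epsilon=0,\qquad F^A\cdot\epsilon=0 ,
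\end{equation}
and the equations of motion are
\begin{equation}\label{mot}
\begin{gathered}
Ric^g_{ij}-\tfrac14H_{imn}H_j^{mn}+2\nabla^g_i\nabla^g_j\phi
=\tfrac{\alpha'}4\big[(F^A)_{imab}(F^A)_j^{mab}-R_{imab}R_j^{mab}\big],\\
\nabla^g_i(e^{-2\phi}H^i_{jk})=0,\qquad \nabla^+_i(e^{-2\phi}(F^A)^i_j)=0 .
\end{gathered}
\end{equation}
By a \emph{solution} we always mean a smooth solution of all of \eqref{ac}--\eqref{mot}. Equations \eqref{sup} make $M$ a Hermitian manifold whose fundamental form $\omega$ satisfies $d(e^{-2\phi}\omega^2)=0$ \cite{Str}. The Bott--Chern class of $e^{-2\phi}\omega^2$ is therefore a \emph{balanced class}, that is, the class of the square of a balanced metric. Given \eqref{ac} and \eqref{sup}, the equations of motion hold if $R$ is an SU(3)-instanton \cite[Theorem 1.1]{FIUV}, and only then \cite{Iv}.

A non-toral six-dimensional nilmanifold with an invariant complex structure and a balanced metric has Lie algebra $\frh_2,\dots,\frh_6$ or $\frh_{19}^-$ \cite{U}. Fern\'andez, Ivanov, Ugarte and Villacampa \cite{FIUV} solved \eqref{ac} and \eqref{sup} on each of the corresponding nilmanifolds $M_2,\dots,M_6,M_{19}$. They obtained the equations of motion on $M_3$ alone, with $\nabla=\nabla^+$. Otal, Ugarte and Villacampa \cite{OUV} added a solvmanifold and the quotients of SL$(2,\C)$. Otal and Ugarte \cite{OU} showed that these three cases are the only ones if the structure is invariant and $\nabla$ is a non-flat connection in the plane through the Levi-Civita, Bismut and Chern connections.

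The equations themselves allow any instanton on $TM$. Garcia-Fernandez \cite{GF} used this freedom on torus bundles over K3 surfaces, and Garcia-Fernandez and Gonzalez Molina \cite{GG} used abelian instantons on the Iwasawa manifold. Abelian instantons on 2-step nilmanifolds also occur in the $G_2$ analogue of the problem \cite{MRV}. We know of no previous solution on $M_{19}$, which is not a holomorphic torus bundle over a complex 2-torus.

We determine all six-dimensional complex nilmanifolds, and all balanced classes on them, which carry a solution. No invariance of the fields is assumed.

\begin{thrm}\label{main}
Let $X=(\Gamma\backslash G,J)$ be a compact six-dimensional nilmanifold, other than a torus, with an invariant complex structure, and let $\alpha'>0$. Then $X$ carries a solution of \eqref{ac}--\eqref{mot} if and only if it admits a balanced metric.

More precisely, every balanced class in $H^{2,2}_{BC}(X,\R)$ is the class $[e^{-2\phi}\omega^2]$ of a solution in which $H\ne0$, $A$ is a non-flat instanton with structure group {\rm SU(2)}, and $\nabla$ preserves the {\rm SU(3)}-structure.
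\end{thrm}

The next result concerns the dilaton. Call a unitary connection \emph{homogeneous} if it is a direct sum of connections of the following kind: a line bundle with invariant curvature, tensored with a trivial bundle with an invariant connection form. Call a solution homogeneous if $g$ is invariant and both $A$ and the complexification of $\nabla$ are homogeneous. Its dilaton is then constant.

\begin{thrm}\label{dil}
Let $X$ be as in Theorem \ref{main} and balanced, with Lie algebra $\frg$.
\begin{enumerate}
\item[a)] If $\frg\not\cong\frh_{19}^-$, there is a dense set of invariant balanced metrics each of which is, up to a constant factor, the metric of a homogeneous solution with constant dilaton, non-zero flux and non-flat instanton. If $J$ is abelian, this holds for every invariant balanced metric.
\item[b)] If $\frg\cong\frh_{19}^-$, there is no homogeneous solution. For every $\varepsilon>0$, the solution in Theorem \ref{main} can be chosen with $\max\phi-\min\phi<\varepsilon$.
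\end{enumerate}
\end{thrm}

As in \cite{GF,GG}, the connection $\nabla$ is one of the unknowns, and it need not induce the standard holomorphic structure on the tangent bundle. We do not decide whether $M_{19}$ has a solution with exactly constant dilaton.

The 2-step case is short and adapts the constructions of \cite{GP,FY,GF,GG}. Most of the paper deals with $M_{19}$, which fibres in complex 2-tori over an elliptic curve. We build $\nabla$ from a spectral bundle in the sense of \cite{FMW}. Its limiting metric is smoothed at the branch points with the radial solution of Hitchin's equations \cite{MSWW}, as Fu \cite{Fu} did on a product of elliptic curves. The anomaly condition then becomes an equation on the base curve; for a reduction of this kind with the Chern connection see \cite{FHP}. The two main steps are to find a spectral curve for which this equation has a \emph{positive} solution (Proposition \ref{spec}), and to correct the metric and the instanton simultaneously when the base is large (Section \ref{glue}).

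\section{Preliminaries}

\subsection{The equations in dimension six}
Let $\Omega$ be a non-zero invariant $(3,0)$-form on $X$. It is holomorphic. Write $\tr$ for the complex trace. In the conventions of \cite{FIUV} we have $dH=-2\ddb\omega$, and $Tr=-\tr$ for unitary connections. By the results of \cite{Str,FIUV,Iv} recalled above, a solution amounts to a triple $(\omega,\nabla,A)$ such that
\begin{gather}
d(|\Omega|_\omega\,\omega^2)=0,\label{s1}\\
R\text{ and }F^A\text{ have type }(1,1),\qquad R\wedge\omega^2=0,\qquad F^A\wedge\omega^2=0,\label{s2}\\
\ddb\omega=\frac{\alpha'}8\big(\tr R\wedge R-\tr F^A\wedge F^A\big),\label{s3}
\end{gather}
with $e^{-2\phi}=|\Omega|_\omega$.

By \eqref{s1} the metric $|\Omega|_\omega^{1/2}\omega$ is balanced, which proves the necessity in Theorem \ref{main}. The flux of a solution is non-zero, since a non-toral nilmanifold has no K\"ahler metric. We are free to rescale $\omega$ and $\Omega$ by constants. So we set $\alpha'=8$, and we need only realize each balanced class up to a positive factor.

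\begin{lemma}\label{top}
An {\rm SU(3)}-bundle on $X$ with $c_2=c_3=0$ in integral cohomology is isomorphic to the tangent bundle with the {\rm SU(3)}-structure defined by $\Omega$ and any Hermitian metric. Hence any instanton on such a bundle may serve as $\nabla$.
\end{lemma}

\begin{proof}
The tangent bundle is trivial. Since $c_2=0$ and $\pi_4(\mathrm{SU}(3))=0$, the given bundle is trivial on the 5-skeleton. It is thus pulled back by a map $X\to S^6$ of degree one, and SU(3)-bundles on $S^6$ are detected by $c_3$.
\end{proof}

\subsection{Balanced classes on six-dimensional nilmanifolds}\label{bal}
Let $\Sym$ average the coefficients of a form in an invariant coframe. It commutes with $\partial$ and $\db$ and preserves positivity \cite{FG}. For $\frh_2,\dots,\frh_6,\frh_{19}^-$ the Bott--Chern cohomology is computed by invariant forms \cite{LUV}. Hence a closed $(2,2)$-form $\Psi$ has the same Bott--Chern class as $\Sym\Psi$. In particular, every balanced class is $[\omega_0^2]$ for some invariant balanced metric $\omega_0$.

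\section{Solutions on the Lie algebras $\frh_2,\dots,\frh_6$}

Let $\omega_0$ be an invariant balanced metric. By \cite{U} (see also \cite[Section 3.1]{FIUV}) and orthogonalization, there is an invariant $(1,0)$-coframe $\theta^1,\theta^2,\theta$ with
\[
d\theta^1=d\theta^2=0,\qquad d\theta=\rho\,\theta^{12}+\tau\ne0,\qquad \omega_0=\omega_B+i\theta\wedge\bar\theta .
\]
Here $\rho\in\C$, $\omega_B\in\mathcal H$ and $\tau\in\mathcal H\otimes\C$, where $\mathcal H$ is the four-dimensional space of real invariant $(1,1)$-forms in $\theta^1,\theta^2$. The wedge product has signature $(1,3)$ on $\mathcal H$. The balanced condition reads $\omega_B\wedge\tau=0$, and $J$ is abelian exactly when $\rho=0$. We have
\begin{equation}\label{c0}
\ddb\omega_0=\ddb(i\theta\wedge\bar\theta)=|\rho|^2\theta^{12\bar1\bar2}-\tau\wedge\bar\tau=c_0\,\omega_B^2,\qquad c_0>0 .
\end{equation}

If $\rho\ne0$, then $\re d\theta$ and $\im d\theta$ are independent. By Nomizu's theorem, $\theta^1,\theta^2$ and their conjugates then span $H^1(X,\C)$. They define a holomorphic map of $X$ onto a complex 2-torus $B$ with flat metric $\omega_B$.

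Call $\omega_0$ \emph{rational} if some non-zero $\sigma\in\mathcal H$ with $\sigma\wedge\omega_B=0$ has rational class in $H^2(X,\R)$.

\begin{lemma}\label{dense}
Rational metrics are dense among invariant balanced metrics. If $\rho=0$, every invariant balanced metric is rational.
\end{lemma}

\begin{proof}
If $\rho=0$, take for $\sigma$ a non-zero one of the exact forms $\re\tau$, $\im\tau$.

If $\rho\ne0$, the kernel of $H^2(B,\R)\to H^2(X,\R)$ is spanned by $\re d\theta$ and $\im d\theta$, so it is complementary to $\mathcal H$. Thus $\mathcal H$ maps isomorphically onto a rational subspace of $H^2(X,\R)$, and forms with rational class are dense in $\mathcal H$. Choose $0\ne\sigma_0\in\mathcal H$ orthogonal to $\omega_B,\re\tau,\im\tau$, and choose $\sigma$ with rational class close to $\sigma_0$. The form
$\omega_B-\frac{\omega_B\wedge\sigma}{\sigma_0\wedge\sigma}\,\sigma_0$
is close to $\omega_B$ and orthogonal to both $\tau$ and $\sigma$.
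\end{proof}

\begin{thrm}\label{twostep}
For $\frh_2,\dots,\frh_6$, Theorem \ref{main} and Theorem \ref{dil} a) hold.
\end{thrm}

\begin{proof}
Suppose first that $\omega_0$ is rational. Then $\sigma^2$ is a negative multiple of $\omega_B^2$, which is exact by \eqref{c0}. After multiplying $\sigma$ by an integer, there is a line bundle $N$ with curvature $-2\pi i\sigma$ and $c_1(N)^2=0$ in integral cohomology. Using Lemma \ref{top}, let $\nabla$ and $A$ be the connections of $N^2\oplus N^{-2}\oplus\C$ and $N\oplus N^{-1}$. Both are instantons, and
\[
\tr R\wedge R-\tr F^A\wedge F^A=-24\pi^2\sigma^2
\]
is a positive multiple of $\ddb\omega_0$. So a constant multiple of $\omega_0$ solves \eqref{s1}--\eqref{s3}. With Lemma \ref{dense}, this gives Theorem \ref{dil} a), and also Theorem \ref{main} for $\rho=0$.

Now let $\rho\neq0$ and let $\omega_0$ be arbitrary. For all large $k$ there are anti-self-dual SU(2)-connections on $(B,\omega_B)$ with $c_2=2k$ and with $c_2=k$ \cite{Ta}. The generator of $H^4(B,\mathbb Z)$ pulls back to a torsion class on $X$, and we take $k$ divisible by its order. Let $\nabla$ be the pull-back of the first connection plus a trivial line bundle, and let $A$ be the pull-back of the second.

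Put $\omega=f\omega_B+t\,i\theta\wedge\bar\theta$, with $f>0$ a function on $B$ and $t>0$ a constant. Then \eqref{s2} holds, and $|\Omega|_\omega\omega^2$ is a constant multiple of the closed form $f\omega_B^2+2t\,\omega_B\wedge i\theta\wedge\bar\theta$. By \eqref{c0}, every 4-form pulled back from $B$ is $\partial\db$-exact, so this closed form has class $t[\omega_0^2]$. Equation \eqref{s3} is the Poisson equation
\[
\ddb f\wedge\omega_B+tc_0\,\omega_B^2=\tr R\wedge R-\tr F^A\wedge F^A
\]
on $B$. The right side has integral $8\pi^2k>0$, so the equation is solvable for one value $t>0$. Adding a constant makes $f$ positive.
\end{proof}

\section{Hermitian geometry of the Lie algebra $\frh_{19}^-$}

From now on $\frg=\frh_{19}^-$, and we fix an invariant balanced metric $\omega_0$. By \cite[Theorem 2.10]{UV} there is an invariant $(1,0)$-coframe $dz,p,q$, with $dz$ orthogonal to $p$ and $q$, such that
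\begin{equation}\label{str}
dp=dz\wedge(q+\bar q),\qquad dq=\pm i\beta,\qquad \beta=dz\wedge\bar p+d\bar z\wedge p .
\end{equation}
Replacing $J$ by $-J$ exchanges the two signs and preserves \eqref{s1}--\eqref{s3}. We therefore take the sign $+$, so that $\beta=d(\im q)$.

The kernel $\mathfrak a$ of $dz$ is an abelian ideal, and $G=\mathfrak a\rtimes\C$. This ideal is rational, being the centralizer of $[\frg,\frg]$. Hence $z$ defines a holomorphic submersion $\Pi\colon X\to E$ onto an elliptic curve. Over a disc $\Delta\subset E$ we have $X=\Delta\times T^4$, and the transition maps are constant affine maps of $T^4$. Translations of $T^4$ preserve $p$ and $q$, so averaging over the fibres is well defined and commutes with $\partial$ and $\db$.

The constant real 1-forms on the fibres make up a flat bundle $V\to E$ with a rational structure, and $p,q,\bar p,\bar q$ is a frame of $V\otimes\C$. Sections of $\Lambda^*V\otimes\C$, viewed as forms on $X$, will be called \emph{vertical}. We write $\av f$ for the mean of a function on $E$ and put
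\[
\omega_E=i\,dz\wedge d\bar z,\qquad v=ip\wedge\bar p\wedge iq\wedge\bar q,
\]
\[
[a,b,c]=i(a\,p\wedge\bar p+b\,p\wedge\bar q+\bar b\,q\wedge\bar p+c\,q\wedge\bar q),
\]
where $a,b,c$ are functions on $E$ and $a,c$ are real. The form $v$ is closed. For $h=[a,b,c]$ we have $h^2=2\det h\cdot v$, where $\det h=ac-|b|^2$.

Put $U=b_{\bar z}+a+ic$. Omitting some wedge signs, \eqref{str} gives
\begin{equation}\label{dbh}
-i\db h=d\bar z\wedge\big((a_{\bar z}+i\bar b)p\bar p+Up\bar q+\bar b_{\bar z}\,q\bar p+(c_{\bar z}+\bar b)q\bar q\big)-(a-ic)\,dz\wedge\bar p\bar q .
\end{equation}
Applying $\partial$ we get $\ddb h=\omega_E\wedge\mathcal Lh$, where $\mathcal L$ is the elliptic operator on $E$
\begin{equation}\label{L}
\mathcal L[a,b,c]=[\,a_{z\bar z}+2\im U,\ U_z,\ c_{z\bar z}+2\re U\,].
\end{equation}
For constant coefficients, $\mathcal L[a,b,c]=[2c,0,2a]$. Translation-invariant forms in the ideal generated by $dz,d\bar z$ are $\partial\db$-closed, because each derivative adds a factor $dz$ or $d\bar z$.

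Up to a positive factor, $\omega_0^2=v+\omega_E\wedge[a_0,b_0,c_0]$ with constant coefficients. The constant forms $\omega_E\wedge[a,0,c]$ are $\partial\db$-exact. So Subsection \ref{bal} gives the following.

\begin{lemma}\label{class}
A closed $(2,2)$-form whose fibre average is $v+\omega_E\wedge[a,b,c]$, with $\av b=b_0$, represents a positive multiple of $[\omega_0^2]$.
\end{lemma}

Next let $\nu=\nu_1\bar p+\nu_2\bar q$ be vertical, and consider the real $(1,1)$-form $\Xi=dz\wedge\nu+d\bar z\wedge\bar\nu$. By \eqref{str}, it is closed if and only if
\begin{equation}\label{closed}
(\nu_1)_{\bar z}=i\bar\nu_2,\qquad (\nu_2)_{\bar z}=\bar\nu_1-\nu_1 .
\end{equation}
Its square is given by
\begin{equation}\label{square}
-\Xi^2=2\,\omega_E\wedge[\,|\nu_1|^2,\ \bar\nu_1\nu_2,\ |\nu_2|^2\,].
\end{equation}
In particular $-\beta^2=\ddb[0,0,1]$.

\begin{prop}\label{nogo}
There is no homogeneous solution on $X$.
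\end{prop}

\begin{proof}
The metric $\omega$ of such a solution is balanced. Take a summand of one of the two connections, with curvature $i\sigma I+d\mathcal A+\mathcal A\wedge\mathcal A$. Here $\sigma$ is invariant and $\mathcal A=\sum(A_j\bar\theta^j-A_j^*\theta^j)$ in an invariant unitary coframe.

The vanishing of the $(0,2)$-part says that the $A_j$ and $I$ span a nilpotent Lie algebra. By Lie's theorem, the $A_j$ are upper triangular in some unitary basis. The form $d\mathcal A\wedge\omega^2$ is exact and invariant, hence zero. So \eqref{s2} says that $\sum[A_j,A_j^*]$ is scalar, and it vanishes because it is traceless. Reading its diagonal entries in order, we find that all $A_j$ are diagonal.

Thus both curvatures are diagonal, with closed invariant $(1,1)$-forms as entries. By \eqref{dbh} and \eqref{closed}, these forms are combinations of $\omega_E$ and $\beta$. The right side of \eqref{s3} is then a multiple of $\omega_E\wedge[1,0,0]$. The left side is $\omega_E\wedge[2c,0,2a]$, where $[a,b,c]$ is the vertical part of $\omega$. This is impossible since $a>0$.
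\end{proof}

\section{A rank two bundle on $M_{19}$}

\subsection{The spectral curve}
Let $\varpi\colon\Sigma\to E$ be a double cover branched at two points $z_\pm$, with involution $\iota$. The curve $\Sigma$ has genus two, and $\tilde X=\Sigma\times_EX$ is a smooth double cover of $X$. The word \emph{odd} and the superscript $-$ refer to $\iota$.

Let $\xi\,dz$ be an odd holomorphic 1-form on $\Sigma$. The 2-form $\im\xi\cdot\omega_E$ is smooth and odd, so there is a unique smooth odd real function $y$ on $\Sigma$ with
\begin{equation}\label{y}
y_{z\bar z}=-2\im\xi .
\end{equation}
The pair $\nu_1=\xi+y$, $\nu_2=iy_z$ solves \eqref{closed}. Therefore
\[
\Xi=2\re\big((\xi+y)\,dz\wedge\bar p+i\,\partial y\wedge\bar q\big)
\]
is a smooth closed odd $(1,1)$-form on $\tilde X$. Its square descends to $X$, with coefficients of size $O(|z-z_\pm|^{-1})$.

\begin{prop}\label{spec}
For every $\varepsilon\in(0,1)$ one can choose $\varpi$ and $\xi$ so that:
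\begin{enumerate}
\item[{\rm(i)}] $\xi\,dz$ does not vanish at the ramification points;
\item[{\rm(ii)}] the class of $\Xi/2\pi$ in $H^2(\tilde X,\R)$ is rational;
\item[{\rm(iii)}] there is $h=[a,b,c]$ of class $W^{2,3/2}(E)\subset C^0(E)$, smooth away from $z_\pm$, such that $\ddb h=-\frac12\Xi^2$, $\av a>0$ and $|a/\av a-1|<\varepsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. The linear equation.} Define the following function on $E$:
\[
U=i\big(\bar\xi y+\tfrac12y^2+\tfrac12\av{|\xi|^2}\big).
\]
Then define $a,c,b$, in this order, by
\begin{align*}
a_{z\bar z}&=|\xi|^2-\av{|\xi|^2},&\av a&=\av{\re U},\\
c&=\tfrac12y^2+\mathrm{const},&\av c&=\av{\im U},\\
b_{\bar z}&=U-a-ic,&\av b&=0 .
\end{align*}
Since $\re U=y\im\xi$, formulas \eqref{L} and \eqref{y} give
\[
\mathcal L[a,b,c]=[\,|\xi+y|^2,\ i(\bar\xi+y)y_z,\ |y_z|^2\,].
\]
This holds across $z_\pm$ in the sense of distributions, because $U$ is bounded and $y^2$ is Lipschitz on $E$. The right side is in $L^{3/2}$, so $h\in W^{2,3/2}$. By \eqref{square}, $\ddb h=-\frac12\Xi^2$. Integration by parts and the elliptic estimate on $E$ give
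\begin{equation}\label{a}
\av a=\tfrac12\av{|y_z|^2},\qquad |a-\av a|\le C_E\big\||\xi|^2\big\|_{L^{3/2}(E)} .
\end{equation}

\emph{Step 2. Positivity.} Let $\wp$ be the Weierstrass function of $E$. For small $t\ne0$, let $\Sigma$ be the Riemann surface of
\[
\xi=\lambda\,(1-t\wp)^{-1/2},\qquad\lambda\in\C^* .
\]
It is branched at the two simple zeros of $1-t\wp$, which tend to $0$ with $t$. The form $\xi\,dz$ is holomorphic and odd, and satisfies (i).

Let $(\lambda,t)\to(i,0)$. In the local coordinate $x=\wp^{-1/2}$ we have $\xi^2/\lambda^2=1+t/(x^2-t)$. The last term has $L^{3/2}$-norm $O(|t|^{2/3})$. So $a-\av a$ stays uniformly bounded by \eqref{a}.

Let $\psi$ be the cut-off function on $E$ which equals $0$ for $|z|\le|t|^{1/3}$, equals $1$ outside the disc $|z|\le|t|^{1/6}$, and is affine in $\log|z|$ in between. Its Dirichlet energy tends to $0$. Over its support the cover is trivial, and $\xi\to\pm i$ uniformly on the two sheets. Lift $\psi$ to the odd function $\tilde\psi=\pm\psi$. By \eqref{y}, $\av{\tilde\psi\,y_{z\bar z}}\to-2$. Integration by parts and the Cauchy--Schwarz inequality now force $\av{|y_z|^2}\to\infty$. Hence $\av a\to\infty$, and (iii) holds for all $(\lambda,t)$ near $(i,0)$ with $t\ne0$.

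\emph{Step 3. Rationality.} Let $W$ be any flat bundle pulled back from $E$. An odd parallel section of $W$ vanishes at a ramification point. Thus $H^0(\Sigma,W)^-=0$, and by duality $H^2(\Sigma,W)^-=0$. The Leray spectral sequence therefore gives $H^2(\tilde X)^-=H^1(\Sigma,V)^-$ over $\Q$.

Let $V_1\subset V_3\subset V$ be spanned by $\re q$ and by $\re q,\re p,\im p$ respectively. These flat subbundles are rational, since they are the annihilators of $[\frg,\frg]$ and of the centre. Both $V_1$ and $V_3/V_1$ are trivial. So we have an exact sequence, defined over $\Q$,
\begin{equation}\label{seq}
0\to H^1(\Sigma)^-\otimes V_1\to H^1(\Sigma,V_3)^-\to H^1(\Sigma)^-\otimes(V_3/V_1)\to0 .
\end{equation}
The form $\Xi$ is cohomologous to the $V_3$-valued 1-form
\[
\Xi_0=\Xi-d(y\im q)=2\re(\xi\,dz\wedge\bar p)+i(\partial y-\db y)\wedge\re q .
\]

The image of $[\Xi_0/2\pi]$ on the right of \eqref{seq} is rational exactly when the periods of $\xi\,dz$ lie in a fixed dense $\Q$-subspace of $\C$. Take loops $l_1,l_2$ which generate $H_1(E)$ and avoid $0$. Their lifts to the two sheets generate $H_1(\Sigma)$. The corresponding periods are, up to sign,
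\[
\lambda\Big(\int_{l_j}dz+\frac t2\int_{l_j}\wp\,dz+O(t^2)\Big),\qquad j=1,2 .
\]
By Legendre's relation, they define a local biholomorphism of $(\lambda,t)$ near $(i,0)$. So we can make the image rational while keeping (iii).

Finally, replace $\varpi$ by $\varpi+z_0$ and keep $\xi$ and $y$. This does not affect (i) or (iii). Parallel transport from $z+z_0$ to $z$ identifies the new pull-back of $V_3$ with the old one, and preserves rational structures. By \eqref{str}, it fixes $q+\bar q$ and sends $p$ to $p+z_0(q+\bar q)$. Hence $[\Xi_0]$ changes by $[2\re(\bar z_0\xi\,dz)]\otimes(q+\bar q)$. As $z_0$ ranges over $\C$, these classes fill the two-dimensional space on the left of \eqref{seq}. A suitable $z_0$ gives (ii).
\end{proof}

\subsection{The bundle and its second Chern form}
Properties (i)--(iii) survive when $\Xi$ is multiplied by a positive integer $n$ and $h$ by $n^2$. We may thus assume that there is a Hermitian holomorphic line bundle $\mathcal M$ on $\tilde X$ with curvature $i\Xi/2$. Then $\mathcal P=\mathcal M\otimes\iota^*\mathcal M^{-1}$ has curvature $i\Xi$. It is trivial, with its connection, on the two ramification fibres.

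Choose a square root $K_\Sigma^{1/2}$ of the canonical bundle. Away from the ramification points, give it the flat metric induced by $|dz|=1$. Let $S$ be the direct image on $X$ of $\mathcal P\otimes K_\Sigma^{1/2}$. This is a holomorphic bundle of rank two.

Away from the fibres over $z_\pm$, the bundle $S$ has a metric $\mathbf k_\infty$ for which it is locally an orthogonal sum of line bundles with curvatures $\pm i\Xi$. A small loop around $z_+$ exchanges the two summands.

\begin{lemma}\label{local}
Over a small disc $\Delta_\pm$, with $z$ now centred at $z_\pm$, the bundle $S$ has a smooth frame in which
\[
\db_S=\db+\Phi\,\eta,\qquad \Phi=\begin{pmatrix}0&1\\ z&0\end{pmatrix},\qquad \mathbf k_\infty=\diag(|z|^{1/2},|z|^{-1/2}).
\]
Here $\eta$ is a smooth vertical $(0,1)$-form with $\db\eta=0$ and $\eta(0)\ne0$.
\end{lemma}

\begin{proof}
Let $\zeta^2=z$ be a coordinate on $\Sigma$. Write $\Xi=ds$, where $s$ is a section of $V$ vanishing at $\zeta=0$. Then $s$ is odd and $\db s^{0,1}=0$. So $s^{0,1}$ is an odd holomorphic section of the pull-back of the holomorphic bundle of vertical $(0,1)$-forms, and $is^{0,1}=\zeta\eta(z)$. By (i), $\eta(0)\ne0$.

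The bundle $\mathcal P$ differs from $(\C,d+is)$ by a flat bundle which is trivial on the central fibre, so the two are isomorphic. Use the frame $\zeta\sqrt{d\zeta},\sqrt{d\zeta}$. In it, multiplication by $\zeta$ is $\Phi$. The formula for $\mathbf k_\infty$ follows from $|\sqrt{d\zeta}|^2=1/|2\zeta|$ on each sheet.
\end{proof}

The metric on $\det S$ is thus smooth and flat. Its holonomy along the fibres is trivial, because $\mathcal P\otimes\iota^*\mathcal P$ is trivial. After twisting $S$ by a flat line bundle from $E$, we may assume that $\det S$ is trivial with its connection.

For a real function $\gamma$ on $\Delta_\pm$ put
\[
P_\gamma=e^{2\gamma}+|z|^2e^{-2\gamma},\qquad Q_\gamma=e^{2\gamma}-|z|^2e^{-2\gamma},\qquad Z=\diag(1,-1).
\]
The metric $\diag(e^\gamma,e^{-\gamma})$ has Chern connection $d+\partial\gamma\,Z+\Phi\eta-\Phi^*\bar\eta$, and $[\Phi,\Phi^*]=Q_\gamma Z$. Its curvature is
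\begin{equation}\label{curv}
iF_\gamma=\big(Q_\gamma\,i\bar\eta\wedge\eta-\gamma_{z\bar z}\,\omega_E\big)Z+iF^{\rm mix}.
\end{equation}
Here $F^{\rm mix}$ is the covariant derivative of $\Phi\eta-\Phi^*\bar\eta$ for the connection $d+\partial\gamma\,Z$. It is off-diagonal, and each of its terms has one horizontal and one vertical factor.

\begin{lemma}\label{trans}
Let $\gamma$ be smooth on $\Delta_\pm$ and equal to $\frac12\log|z|$ near the boundary. Together with $\mathbf k_\infty$ it defines a smooth metric on $S$, whose curvature we also call $F_\gamma$. Then the vertical form
\[
h_\gamma=4h+2(P_\gamma-2|z|)\,i\bar\eta\wedge\eta,
\]
with the last term extended by zero, is smooth, and $\ddb h_\gamma=\tr F_\gamma\wedge F_\gamma$.
\end{lemma}

\begin{proof}
By the Bott--Chern formula and \eqref{curv}, a variation $\dot\gamma$ changes $\tr F_\gamma^2$ by
\[
\ddb\big(2\tr(\dot\gamma Z\,iF_\gamma)\big)=\ddb\big(4\dot\gamma\,Q_\gamma\,i\bar\eta\wedge\eta\big).
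\]
Hence, on any open subset of the disc, $\tr F_\gamma^2-2\ddb(P_\gamma\,i\bar\eta\wedge\eta)$ does not depend on $\gamma$. The choice $\gamma=0$ shows that this form is smooth. The choice $\gamma=\frac12\log|z|$ shows that for $z\neq0$ it equals
\[
-2\Xi^2-4\ddb(|z|\,i\bar\eta\wedge\eta)=4\,\omega_E\wedge\mathcal L(h-|z|\,i\bar\eta\wedge\eta).
\]
Since $h-|z|\,i\bar\eta\wedge\eta$ is of class $W^{2,3/2}$, it is smooth by ellipticity. Both claims follow.
\end{proof}

\begin{lemma}\label{c2}
After multiplying $\Xi$ by a further integer, $c_2(S)=0$ in $H^4(X,\mathbb Z)$.
\end{lemma}

\begin{proof}
By Lemma \ref{trans}, $c_2(S)$ is torsion. Let $S_n$ be the bundle obtained from $\mathcal P^n$. It suffices to show that $c_2(S_n)=n^2c_2(S)$. The flat twist is topologically trivial and can be ignored.

Since $\deg K_\Sigma^{1/2}=1$, this bundle has a smooth section $s_0$ which equals $\zeta\sqrt{d\zeta}$ near one ramification point, equals $\sqrt{d\zeta}$ near the other, and has no further zeros. Let $s_1$ be a smooth section of $\mathcal P$ which equals $1$ near the ramification fibres, in the trivializations used above, and is generic elsewhere.

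Then $s_1^ns_0$ defines a smooth section of $S_n$ with no zeros near the fibres over $z_\pm$. Elsewhere its two components are locally $s_1^n$ and $\iota^*s_1^n$, up to non-vanishing factors. Its zero set is therefore the zero set for $n=1$, with multiplicity $n^2$.
\end{proof}

\section{Solutions on $M_{19}$}\label{glue}

\subsection{The approximate solution}
Fix $\Xi$, $h=[a,b,c]$ and $S$ as above. Since $a>0$, the form
\[
h_\infty=4h+[0,0,\kappa]
\]
is positive on the fibres when the constant $\kappa$ is large. Fix such a $\kappa>0$. Let $N$ be the trivial line bundle with connection $d+i\sqrt\kappa\,\im q$, and put $\mathcal E=S\oplus N$. Below, $r$ is a large parameter, and all constants are independent of $r$.

By \cite[Section 3]{MSWW} there is a smooth radial function $\gamma_*$ on $\C$ with $(\gamma_*)_{z\bar z}=Q_{\gamma_*}$, such that $g_*=\gamma_*-\frac12\log|z|$ and all its derivatives decay exponentially at infinity. At each branch point define $\ell>0$ by $h_\infty\wedge i\bar\eta\wedge\eta=\ell v$. Choose a fixed cut-off function $\vartheta$ on $\Delta_\pm$, equal to $1$ near $0$, and set
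\[
\varrho=(r^2\ell)^{1/3},\qquad \gamma_r(z)=\tfrac12\log|z|+\vartheta(z)\,g_*(\varrho z).
\]
Where $\vartheta=1$ we have $\gamma_r=\gamma_*(\varrho z)-\frac12\log\varrho$, and hence
\begin{equation}\label{scale}
P_{\gamma_r}=\varrho^{-1}P_{\gamma_*}(\varrho z),\qquad Q_{\gamma_r}=\varrho^{-1}Q_{\gamma_*}(\varrho z),\qquad(\gamma_r)_{z\bar z}=r^2\ell\,Q_{\gamma_r}.
\end{equation}
Let $\mathbf k_r$ be the resulting smooth metric on $\mathcal E$, and let $F$ be its curvature.

Put $h_r=h_{\gamma_r}+[0,b_r,\kappa]$, where the constant $b_r$ is chosen so that the middle coefficient of $h_r$ has mean $b_0/r^2$. We have $\av b=0$ and $\av{P_{\gamma_r}-2|z|}=O(\varrho^{-3})$, so $b_r=O(r^{-2})$.

Write $\Psi(\omega)=|\Omega|_\omega\,\omega^2$. We normalize $\Omega$, depending on $r$, so that
\begin{equation}\label{semi}
\Psi(k+r^2\det k\cdot\omega_E)=v+r^2\omega_E\wedge k
\end{equation}
for every fibrewise positive vertical $(1,1)$-form $k$. For these metrics $|\Omega|=1/(2\det k)$. Define
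\[
\omega_r=h_r+r^2\det h_r\cdot\omega_E,\qquad\Psi_r=\Psi(\omega_r).
\]
By \eqref{semi}, Lemma \ref{trans} and \eqref{square},
\begin{equation}\label{exact}
d\Psi_r=0,\qquad\ddb\omega_r=\tr F\wedge F .
\end{equation}
Only the instanton equation fails.

From now on norms refer to $\omega_r$ and $\mathbf k_r$. We write $D$ for the covariant derivative given by the Levi-Civita connection and the Chern connection of $\mathcal E$, and $\|\cdot\|_j$ for the $W^{j,2}$-norm. Let $\delta$ be the distance in $E$ to $\{z_+,z_-\}$. For a small fixed $c_1>0$ put
\[
w_1=r^{-1}(\delta+r^{-2/3})^{-1/2},\qquad w_2=\exp(-c_1r^{2/3}\delta).
\]
The volume form is comparable to $r^2\omega_E\wedge v$, so
\begin{equation}\label{weights}
w_1\le r^{-2/3},\qquad\|w_1\|_0\le C,\qquad\|w_2\|_{L^1}+\|w_2\|_0^2\le Cr^{2/3}.
\end{equation}
Let $F^{vv}$ be the part of $F$ with two vertical factors. Let $D^vF$ denote the covariant derivatives along the fibres of the coefficients of $F$ in the product charts $\Delta\times T^4$.

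\begin{lemma}\label{est}
We have $h_r=h_\infty+O(r^{-2/3})$. In the product charts with base coordinate $rz$, the metric is uniformly equivalent to a fixed flat one. In these charts, all derivatives of positive order of $\omega_r$, $J$ and $|\Omega|$ are $O(r^{-1})$. Moreover, for all $j\ge0$,
\[
|D^jF|\le C_jw_1,\qquad |F^{vv}|+|D^vF|\le Cr^{-2/3}w_2,\qquad|D^j(F\wedge\Psi_r)|\le C_jr^{-4/3}w_2 .
\]
\end{lemma}

\begin{proof}
Outside the discs, $h_r-[0,b_r,0]$ does not depend on $r$, and locally $F=i\diag(\Xi,-\Xi,\sqrt\kappa\beta)$. There $|D^jF|=O(r^{-1})$, while $F^{vv}$, $D^vF$ and $F\wedge\Psi_r$ vanish. The same is true for $N$ everywhere and for $\mathbf k_\infty$ on the punctured discs. Where $\vartheta\ne1$, the difference between $\gamma_r$ and $\frac12\log|z|$ is exponentially small in $\varrho$. So we need only consider $S$ in the region $\vartheta=1$.

There $h_r$ is the sum of a fixed smooth form, $[0,b_r,0]$ and $2P_{\gamma_r}i\bar\eta\wedge\eta$. The function $P_{\gamma_*}-2|z|$ is bounded, and so are the derivatives of $P_{\gamma_*}$ of positive order. By \eqref{scale}, $h_r-h_\infty=O(\varrho^{-1})$, and the $z$-derivatives of $h_r$ of order $j\ge1$ are $O(\varrho^{j-1})$. This proves the claims on the metric.

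In the unitary frame, $\Phi$ becomes $\varrho^{-1/2}\Phi_*(\varrho z)$, where $\Phi_*$ is a fixed smooth matrix whose derivatives of order $j$ are $O((1+|z|)^{1/2-j})$. The derivatives of $\gamma_*$ of order $j\geq 1$ are $O((1+|z|)^{-j})$. A unit horizontal derivative of a function of $\varrho z$ brings a factor $O(\varrho/r)$. Hence $F^{\rm mix}$ and its covariant derivatives are $O(w_1)$. By \eqref{scale}, the other terms of \eqref{curv} and their derivatives are $O(r^{-2/3}w_2)$.

For a constant vector field $Y$ along the fibres, $D^v_YF=[\Phi\,\eta(Y)-\Phi^*\bar\eta(Y),F]$. This is $O(r^{-2/3})$ for $\varrho|z|\le1$. For $\varrho|z|\ge1$ it vanishes when $g_*$ is replaced by $0$, so it is $O(r^{-2/3}w_2)$.

Finally, define $\ell_r$ by $h_r\wedge i\bar\eta\wedge\eta=\ell_rv$. By \eqref{curv} and \eqref{scale},
\[
iF\wedge\Psi_r=(\ell_r-\ell)\,Q_{\gamma_r}Z\ r^2\omega_E\wedge v .
\]
Here $|\ell_r-\ell|\le C\varrho^{-1}(1+\varrho|z|)$, the derivatives of $\ell_r$ are $O(r^{-1})$, and $Q_{\gamma_*}$ decays exponentially. The last estimate follows.
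\end{proof}

Call the preimage of a disc of radius $1/r$ in $E$ a \emph{cell}. By Lemma \ref{est}, the cells have uniformly bounded geometry. Working cell by cell, we see that the Sobolev embedding and multiplication theorems and the local elliptic estimates hold on $X$ with constants independent of $r$.

\subsection{Two linear problems}
The derivative of $\Psi$ at $\omega_r$ is
\begin{equation}\label{dpsi}
\Psi'\sigma=|\Omega|\big(2\omega_r\wedge\sigma-\tfrac12(\Lambda\sigma)\omega_r^2\big)=|\Omega|*\big((\Lambda\sigma)\omega_r-2\sigma\big),
\end{equation}
where $\Lambda\omega_r=3$. It is a pointwise isomorphism. Let $\mathcal Z$ be the space of closed real $(2,2)$-forms of class $W^{6,2}$ whose fibre average is $\omega_E\wedge k$, where $k$ is vertical and its middle coefficient has mean zero.

\begin{lemma}\label{K}
For large $r$ there is a linear map $K$ from real $(1,1)$-forms of class $W^{6,2}$ to $\mathcal Z$ such that
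\[
\ddb\big((\Psi')^{-1}K\sigma-\sigma\big)=0,\qquad\|K\sigma\|_6\le C\|\sigma\|_6 .
\]
\end{lemma}

\begin{proof}
Fibre translations are local holomorphic isometries of $\omega_r$. So we may treat translation-invariant forms and forms of fibre average zero separately.

Let $\sigma$ be translation-invariant, with vertical part $[\sigma_1,\sigma_2,\sigma_3]$. Put $k=[\sigma_1,\sigma_2-\av{\sigma_2},\sigma_3]$ and $K\sigma=r^2\omega_E\wedge k$. Differentiating \eqref{semi} shows that $(\Psi')^{-1}K\sigma-k$ is a multiple of $\omega_E$. Thus $(\Psi')^{-1}K\sigma-\sigma$ is translation-invariant with vertical part $-[0,\av{\sigma_2},0]$, and so it is $\partial\db$-closed.

Now let $\sigma$ have fibre average zero. On real 1-forms consider the bilinear form
\[
\mathcal B(\alpha,\tilde\alpha)=-\int_X\Psi'\big((d\alpha)^{1,1}\big)\wedge d\tilde\alpha+(d^*\alpha,d^*\tilde\alpha)_{L^2}.
\]
From \eqref{dpsi} we get
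\[
\mathcal B(\alpha,\alpha)=\int_X|\Omega|\big(4|(d\alpha)^{0,2}|^2+(\Lambda d\alpha)^2\big)\,vol+\|d^*\alpha\|_0^2-2\int_X|\Omega|\,\omega_r\wedge d\alpha\wedge d\alpha .
\]
The last integral is $O(r^{-1})\|\alpha\|_1^2$ by Stokes' theorem and Lemma \ref{est}. Up to signs and errors $O(r^{-1})|\alpha|$, the functions $d^*\alpha$ and $\Lambda d\alpha$ are the real and imaginary parts of $2\db^*\alpha^{0,1}$. The Weitzenb\"ock formula for $\alpha^{0,1}$ has torsion and curvature terms of size $O(r^{-1})$. It gives
\[
\mathcal B(\alpha,\alpha)\ge C^{-1}\|D\alpha\|_0^2-Cr^{-1}\|\alpha\|_1^2 .
\]
By the Poincar\'e inequality on the fibres, $\mathcal B$ is therefore uniformly coercive on forms of fibre average zero.

By the Lax--Milgram lemma there is an $\alpha$ of fibre average zero with
\[
\mathcal B(\alpha,\tilde\alpha)=-\int_X\Psi'\sigma\wedge d\tilde\alpha
\]
for all $\tilde\alpha$ of fibre average zero. Both sides vanish for translation-invariant $\tilde\alpha$, so the identity holds for every $\tilde\alpha$. The operator defined by $\mathcal B$ is uniformly strongly elliptic, whence $\|\alpha\|_7\le C\|\sigma\|_6$. Taking $\tilde\alpha$ exact gives $d^*\alpha=0$. The identity then says that
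\[
K\sigma=\Psi'\big(\sigma-(d\alpha)^{1,1}\big)
\]
is closed. This form has fibre average zero, and $\partial\db(d\alpha)^{1,1}=0$.
\end{proof}

Let $\mathcal U$ be the space of self-adjoint endomorphisms $u=u_S\oplus u_N$ of $\mathcal E$ of class $W^{8,2}$, with $\tr u_S=0$ and $\int u_N\,\omega_E\wedge v=0$. Let $\mathcal F$ be the space of self-adjoint endomorphism-valued 6-forms $f=f_S\oplus f_N$ of class $W^{6,2}$, with $\tr f_S=0$ and $\int f_N=0$. We use the norms
\[
\|u\|_{\mathcal U}=\sup|u|+\|Du\|_7,\qquad
\|f\|_{\mathcal F}=\|f\|_6+\sup_{0\neq u\in\mathcal U}\frac{|\int_X\tr(uf)|}{\|Du\|_0}.
\]
Let $\|u\|_{\rm cell}$ be the supremum over all cells of the $L^2$-norm of $u$ on the cell. Write $f^{\rm sa}$ for the self-adjoint part of $f$, and put
\[
\mathcal Du=(i\db\partial u\wedge\Psi_r)^{\rm sa},
\]
where $\partial$ and $\db$ are the two parts of the Chern connection. Fix $\mu=1/20$.

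\begin{lemma}\label{D}
For $u\in\mathcal U$ we have $\|u\|_{\rm cell}\le Cr^\mu\|Du\|_0$. The operator $\mathcal D\colon\mathcal U\to\mathcal F$ is invertible, and $\|\mathcal D^{-1}\|\le Cr^\mu$.
\end{lemma}

\begin{proof}
Let $m(z)$ be the $L^2$-norm of $u$ on the fibre over $z$, for the volume form $v$. Kato's inequality and the conformal invariance of the Dirichlet integral on $E$ give $\|dm\|_{L^2(E)}\le C\|Du\|_0$.

Over $E_0=E\setminus(\Delta_+\cup\Delta_-)$ the connection does not depend on $r$. There $S$ has no non-zero parallel traceless endomorphism. Indeed, such an endomorphism commutes with the curvature, so it is locally a constant multiple of $\diag(1,-1)$ in the splitting of $S$. But this matrix changes sign along $\partial\Delta_+$.

By Rellich's lemma, $u_S$ therefore satisfies a Poincar\'e inequality on $\Pi^{-1}(E_0)$, for any fixed metric. So does $u_N$ on $X$. The Dirichlet integral for a fixed metric is at most $C\|Du\|_0^2$. Hence $\|m\|_{L^2(E_0)}\le C\|Du\|_0$, and the Sobolev inequality on $E$ gives $\|m\|_{L^{40}(E)}\le C\|Du\|_0$. H\"older's inequality on discs of radius $1/r$ proves the first claim.

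Since $d\Psi_r=0$, for $u,\tilde u\in\mathcal U$ we have
\[
\int_X\tr(\tilde u\,\mathcal Du)=\re\int_X i\tr(\partial u\wedge\db\tilde u)\wedge\Psi_r .
\]
Thus $\mathcal Du$ is a positive constant times $D^*(|\Omega|Du)\,vol$. It follows that $\mathcal Du=f$ has a unique solution in $\mathcal U$, and that $\|Du\|_0\le C\|f\|_{\mathcal F}$.

The 1-form $Du$ has exterior covariant derivative $[F,u]$, and its divergence is controlled by $f$ and $Du$. The first order elliptic estimate gives
\[
\|Du\|_{j+1}\le C\big(\|[F,u]\|_j+\|f\|_j+\|Du\|_j\big),\qquad 0\le j\le6 .
\]
The weights $w_1,w_2$ vary by bounded factors on each cell. So Lemma \ref{est} and \eqref{weights} give $\|[F,u]\|_j\le C(\|u\|_{\rm cell}+\|Du\|_j)$. Induction on $j$ and the Sobolev embedding on cells yield $\|u\|_{\mathcal U}\le Cr^\mu\|f\|_{\mathcal F}$.
\end{proof}

The $L^2$-norm of $F$ is not small, so a general change of the metric has an effect of order one on the instanton. The next lemma shows that changes lying in $\mathcal Z$ have a small effect.

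\begin{lemma}\label{couple}
For $\chi\in\mathcal Z$ we have
\[
\|iF\wedge\Psi_r\|_{\mathcal F}\le Cr^{\mu-2/3},\qquad\|iF\wedge\chi\|_{\mathcal F}\le Cr^{\mu-1/3}\|\chi\|_6 .
\]
\end{lemma}

\begin{proof}
Both forms lie in $\mathcal F$, because $\det S$ is flat, $\beta$ is exact, and $\Psi_r,\chi$ are closed. By Lemma \ref{est} and \eqref{weights}, their $W^{6,2}$-norms are $O(r^{-1})$ and $O(r^{-2/3})\|\chi\|_6$. Also
\[
\Big|\int_X\tr(uF)\wedge\Psi_r\Big|\le Cr^{-4/3}\|w_2\|_{L^1}\|u\|_{\rm cell}\le Cr^{\mu-2/3}\|Du\|_0 .
\]

Split $\chi$ into its fibre average and the remainder. The average is divisible by $\omega_E$, so it pairs only with $\tr(uF^{vv})$. The remainder pairs only with the part of $\tr(uF)$ of fibre average zero, which we estimate by the Poincar\'e inequality on the fibres. Altogether,
\begin{align*}
\Big|\int_X\tr(uF)\wedge\chi\Big|
&\le C\,\big\||u|\,(|F^{vv}|+|D^vF|)+|Du|\,|F|\big\|_0\,\|\chi\|_0\\
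&\le C\big(r^{-1/3}\|u\|_{\rm cell}+r^{-2/3}\|Du\|_0\big)\|\chi\|_0 .
\end{align*}
Now apply Lemma \ref{D}.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{dil}}

\begin{thrm}\label{fix}
For large $r$ there are a smooth Hermitian metric $\omega$ on $X$ and a smooth $u\in\mathcal U$ such that the curvature $F_u$ of $\mathbf k_re^u$ satisfies
\[
\Psi(\omega)-\Psi_r\in\mathcal Z,\qquad F_u\wedge\omega^2=0,\qquad\ddb\omega=\tr F_u\wedge F_u .
\]
Moreover $\sup|\omega-\omega_r|\le Cr^{-1/2}$.
\end{thrm}

\begin{proof}
\emph{The anomaly equation.} For small $\chi\in\mathcal Z$ we can invert $\Psi$ pointwise. This gives a metric
\[
\omega_\chi=\omega_r+(\Psi')^{-1}\chi+\mathcal Q(\chi)\qquad\text{with}\qquad\Psi(\omega_\chi)=\Psi_r+\chi ,
\]
where $\mathcal Q(0)=0$ and $\|\mathcal Q(\chi)-\mathcal Q(\tilde\chi)\|_6\le C(\|\chi\|_6+\|\tilde\chi\|_6)\|\chi-\tilde\chi\|_6$.

We have $F_u=F+\db(e^{-u}\partial e^u)$. The Bott--Chern formula reads
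\[
\tr F_u^2=\tr F^2+\ddb\,\Theta(u),\qquad\Theta(u)=2i\int_0^1\tr(uF_{su})\,ds ,
\]
and $\Theta(u)$ is a real $(1,1)$-form. Multiplication by $u$ has norm at most $C\|u\|_{\mathcal U}$ on $W^{j,2}$ for $j\le7$, and $\|F\|_6\le C$. So $\Theta$ is uniformly Lipschitz from the unit ball of $\mathcal U$ to $W^{6,2}$.

By the contraction principle, for $u$ in a ball of fixed radius the equation
\[
\chi=K\big(\Theta(u)-\mathcal Q(\chi)\big)
\]
has a unique small solution $\chi(u)\in\mathcal Z$. It is uniformly Lipschitz in $u$, and $\chi(0)=0$. Lemma \ref{K} and \eqref{exact} give $\ddb\omega_{\chi(u)}=\tr F_u^2$.

\emph{The instanton equation.} The coefficient of $iF_u\wedge(\Psi_r+\chi(u))$ is self-adjoint for $\mathbf k_re^u$, so it has real eigenvalues. If it is also skew-adjoint for $\mathbf k_r$, it vanishes. It is thus enough to make its $\mathbf k_r$-self-adjoint part zero. As $\Psi_r$ and $\chi(u)$ are closed, this is the equation $u=\mathcal T(u)$, where
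\begin{align*}
\mathcal T(u)&=-\mathcal D^{-1}\big(iF\wedge\Psi_r+iF\wedge\chi(u)+i\db\,\Upsilon(u)\big)^{\rm sa},\\
\Upsilon(u)&=(e^{-u}\partial e^u-\partial u)\wedge\Psi_r+e^{-u}\partial e^u\wedge\chi(u).
\end{align*}
The form $(i\db\Upsilon)^{\rm sa}$ lies in $\mathcal F$, and its norm is at most $C(\|\db\Upsilon\|_6+\|\Upsilon\|_0)$. No derivative falls on $\chi(u)$ in $\db\Upsilon$, and $\Upsilon$ vanishes to second order at $u=0$. Hence, on the ball $\|u\|_{\mathcal U}\le r^{-1/2}$, this term has Lipschitz constant $O(r^{-1/2})$.

By Lemmas \ref{D} and \ref{couple}, on this ball
\[
\|\mathcal T(0)\|_{\mathcal U}\le Cr^{2\mu-2/3}=Cr^{-17/30},\qquad
\mathrm{Lip}(\mathcal T)\le C\big(r^{2\mu-1/3}+r^{\mu-1/2}\big).
\]
For large $r$, the map $\mathcal T$ is therefore a contraction of the ball into itself. Let $u$ be its fixed point and put $\omega=\omega_{\chi(u)}$.

\emph{Regularity.} By the Sobolev embedding, $\omega\in C^{2,1/2}$ and $u\in C^{4,1/2}$. Suppose that $\omega\in C^{j,1/2}$ with $j\ge2$. The instanton equation gives $u\in C^{j+2,1/2}$, so $\ddb\omega\in C^{j,1/2}$.

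The second order quasilinear operator $\omega\mapsto(\ddb\omega,\,Dd\Psi(\omega))$ has injective symbol. To see this, take the covector $\re dz^1$ in a unitary coframe, and let $\sigma$ be in the kernel. The first component gives $\sigma_{k\bar l}=0$ for $k,l\ge2$. By \eqref{dpsi}, the second gives $\sigma_{1\bar l}=0$ for $l\ge2$ and $2\sigma_{1\bar1}=\Lambda\sigma$. So $\sigma=0$. Schauder theory now yields $\omega\in C^{j+1,1/2}$, and smoothness follows by induction.
\end{proof}

It remains to produce $\nabla$ and $A$. Write $F_u=F_S\oplus i\sqrt\kappa\,\beta'$. Then $F_S$ is the curvature of an instanton on $S$ with structure group SU(2). The real form $\beta'$ is an exact primitive $(1,1)$-form which differs from $\beta$ by a $\partial\db$-exact form. It is non-zero, since $\Sym\beta'=\beta$.

Let $N_1$ be the trivial line bundle with a connection of curvature $\frac i2\sqrt\kappa\,\beta'$. Take $\nabla$ and $A$ to be the connections of
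\[
(S\otimes N_1)\oplus N_1^{-2}\qquad\text{and}\qquad N_1\oplus N_1^{-1}.
\]
The first bundle is isomorphic to the tangent bundle by Lemmas \ref{c2} and \ref{top}. Both connections are instantons, $A$ is not flat, and
\[
\tr R\wedge R-\tr F^A\wedge F^A=\tr F_S^2-\tfrac32\kappa\beta'^2+\tfrac12\kappa\beta'^2=\tr F_u^2=\ddb\omega .
\]
So \eqref{s1}--\eqref{s3} hold. By Lemma \ref{class}, $\Psi(\omega)$ represents a positive multiple of $[\omega_0^2]$. Together with Theorem \ref{twostep}, this proves Theorem \ref{main}.

Finally, $e^{2\phi}=|\Omega|_\omega^{-1}$ converges uniformly to $2\det h_\infty$ as $r\to\infty$, and $\kappa^{-1}\det h_\infty$ converges uniformly to $4a$ as $\kappa\to\infty$. By Proposition \ref{spec}, the oscillation of $\log a$ can be made as small as we wish. Choosing first the curve, then $\kappa$ and then $r$, we make the oscillation of $\phi$ arbitrarily small. With Proposition \ref{nogo} and Theorem \ref{twostep}, this proves Theorem \ref{dil}.\qed

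\end{document}
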